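\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\sat}{sat}
\newcommand{\FL}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\CL}[1]{\left\lceil #1\right\rceil}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\cE}{\mathcal{E}}

\title{The Game Saturation Number of the $4$-Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{$C_4$-saturation game} on a host graph $H$, players \emph{Max} and \emph{Min} take turns selecting edges of $H$, never completing a $4$-cycle, until no move remains. Max wants a long game and Min a short one; the resulting length is $\sat_g(C_4;H)$. Carraher, Kinnersley, Reiniger, and West proved $\sat_g(C_4;K_{n,n})=\Omega(n^{13/12})$. For large $n$, we prove
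\[
\tfrac1{13}n^{4/3}\le \sat_g(C_4;K_{n,n})\le \tfrac12n^{3/2}+O(n).
\]
The exponent $4/3$ is the one that arises under random play. We also prove $\sat_g(C_4;K_n)\ge\frac1{26}n^{4/3}$ for large $n$ and $\sat_g(C_4;K_{m,n})=\Omega((mn)^{2/3})$. On $K_{n,n}$, our strategy prescribes only $O(n)$ moves for Max, and the exponent is best possible for such strategies: every $C_4$-free subgraph of $K_{n,n}$ with $O(n)$ edges extends to a maximal one with $O(n^{4/3}\log n)$ edges. All bounds on the game hold for either starting player. The order of growth of $\sat_g(C_4;K_{n,n})$ remains open.
\end{abstract}

\section{Introduction}

Maximal graphs avoiding a fixed subgraph can differ greatly in size. A spanning subgraph $G$ of a host graph $H$ is \emph{$F$-saturated relative to $H$} if $G$ contains no copy of $F$, while $G+xy$ contains one for every edge $xy$ of $H$ not in $G$. When $F=C_4$ and $H=K_{n,n}$, a double star with $2n-1$ edges is saturated, and the largest saturated graphs have $(1+o(1))n^{3/2}$ edges~\cite{KST}. The saturation game asks where in this range the graph ends up when it is built by two opponents.

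\begin{definition}
The \emph{$F$-saturation game} on $H$ begins with the edgeless graph on $V(H)$. Players \emph{Max} and \emph{Min} take turns adding an edge of $H$ that does not create a copy of $F$, and play stops when the graph is $F$-saturated relative to $H$. Max wants the final number of edges to be large, and Min wants it to be small. Under optimal play this number is $\sat_g(F;H)$ if Max moves first and $\sat'_g(F;H)$ if Min moves first.
\end{definition}

The first such game studied was the triangle game on $K_n$, for which F\"uredi, Reimer, and Seress~\cite{FRS} obtained a lower bound of order $n\log n$. Pra{\l}at and Verstra\"ete~\cite{PV} recently raised this to order $n(\log n)^2/\log\log n$, and Bir\'o, Horn, and Wildstrom~\cite{BHW} proved the upper bound $(\frac{26}{121}+o(1))n^2$. Games forbidding other families were studied in~\cite{CKRW,HKNS}, and families of cycles in~\cite{EMM,Sp}.

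When both players choose their moves at random, the game becomes the \emph{$F$-free process}. With high probability, the $C_4$-free process on $K_n$ lasts $\Theta(n^{4/3}(\log n)^{1/3})$ steps. Following earlier estimates in~\cite{BR,OT}, the lower bound was proved by Bohman and Keevash~\cite{BK} and the upper bound by Picollelli~\cite{Pi} and Warnke~\cite{Wa}. The same lower bound holds on $K_{n,n}$ (see~\cite{BalB,BB}).

\bigskip
Carraher, Kinnersley, Reiniger, and West~\cite{CKRW} introduced the $C_4$-saturation game on $K_{n,n}$ as a bipartite counterpart of the triangle game. They proved $\sat_g(C_4;K_{n,n})=\Omega(n^{13/12})$ and singled out the order of growth as their most interesting open question. To our knowledge, their exponent has not been improved until now. In their strategy, Max builds on the order of $\sqrt n$ disjoint stars with centers in each partite set and then plays arbitrarily. No vertex can have many neighbors among the leaves, and their bound comes from counting the paths of length $3$ that join leaves.

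In Section~\ref{main}, we prove that both $\sat_g(C_4;K_{n,n})$ and $\sat'_g(C_4;K_{n,n})$ are at least $3^{-7/3}n^{4/3}-O(n^{7/6})$. We take from~\cite{CKRW} the plan of building stars and counting paths, but we use far fewer and far larger stars: about $n^{1/3}$ of them, each with about $n^{2/3}$ leaves. The centers then violate the degree condition used in~\cite{CKRW}. The new point is that paths through the centers can be counted separately and efficiently, since two centers have at most one common neighbor. We also show that Min can hold the game to $\frac12n^{3/2}+O(n)$ moves, and that a $C_4$-saturated subgraph of $K_{n,n}$ with maximum degree $D$ has at least $(n^4/4D)^{1/3}$ edges. The latter bears on a question at the end of~\cite{CKRW}.

In Section~\ref{hosts}, we apply the same count to other hosts. The game lasts at least $\frac1{26}n^{4/3}$ moves on $K_n$ when $n$ is large, and $\Omega((mn)^{2/3})$ moves on $K_{m,n}$. Thus on $K_n$, optimal play by Min shortens the game by at most a factor $O((\log n)^{1/3})$ compared with random play.

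In Section~\ref{openings}, we show that $4/3$ is the exact exponent for strategies that prescribe only an opening. Every $C_4$-free subgraph of $K_{n,n}$ with $O(n)$ edges lies in a $C_4$-saturated one with $O(n^{4/3}\log n)$ edges. Hence no opening of linear length, whatever graph it builds, guarantees a larger exponent by itself.

We do not determine the order of growth of $\sat_g(C_4;K_{n,n})$. The result of Section~\ref{openings} is not an upper bound for the game, since Max may continue to play purposefully after the opening.

\section{The $C_4$-saturation game on $K_{n,n}$}\label{main}

The partite sets of our bipartite graphs are $X$ and $Y$. We write $d(v)$ for the degree of $v$ and $d_A(v)$ for the number of its neighbors in a set $A$. A \emph{$3$-walk} is a walk with three edges. For $A\subseteq X$ and $B\subseteq Y$, the number of $3$-walks from $A$ to $B$ is
\[
W(A,B)=\sum_{uv\in E(G)}d_A(u)\,d_B(v),
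\]
where $u\in Y$ and $v\in X$. Suppose that $G$ is $C_4$-saturated relative to the complete bipartite graph. Any $x\in X$ and $y\in Y$ are then adjacent or are the ends of a path of length $3$. In both cases a $3$-walk joins them, so
\begin{equation}\label{cover}
W(A,B)\ge |A|\,|B|.
\end{equation}

We begin with a weighted form of the argument of K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST}.

\begin{lemma}\label{weighted}
Let $G$ be a $C_4$-free bipartite graph. If $f$ is a nonnegative function on one partite set and $g$ is a nonnegative function on the other, then
\[
\sum_{uv\in E(G)}f(u)g(v)\le \nm f_1\nm g_\infty+\nm f_2\nm g_1 .
\]
\end{lemma}

\begin{proof}
Let $S(u)=\sum_{v\in N(u)}g(v)$ and $T(u)=\max\{S(u)-\nm g_\infty,0\}$. Since $\sum_{v\in N(u)}g(v)^2\le \nm g_\infty S(u)$, we have
\[
T(u)^2\le S(u)T(u)\le S(u)^2-\sum_{v\in N(u)}g(v)^2=\sum_{\substack{v,v'\in N(u)\\ v\ne v'}}g(v)g(v').
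\]
Two vertices have at most one common neighbor, so summing over $u$ yields $\nm T_2\le\nm g_1$. Now use $S(u)\le \nm g_\infty+T(u)$ and the Cauchy--Schwarz Inequality.
\end{proof}

Indicator functions give the familiar bound on the number $e(P,Q)$ of edges joining sets $P$ and $Q$ in opposite partite sets of a $C_4$-free graph:
\begin{equation}\label{kst}
e(P,Q)\le |P|+|Q|\sqrt{|P|}.
\end{equation}
Degrees give the following corollary. When $D=O(\sqrt n)$, it yields $\Omega(n^{7/6})$ edges, where~\cite{CKRW} obtained $\Omega(n^{13/12})$.

\begin{corollary}
If $G$ is $C_4$-saturated relative to $K_{n,n}$ and has maximum degree $D$, then $|E(G)|\ge (n^4/4D)^{1/3}$.
\end{corollary}

\begin{proof}
Let $e=|E(G)|$. By \eqref{cover} and Lemma~\ref{weighted},
\[
n^2\le W(X,Y)\le eD+e\sqrt{eD}\le 2e^{3/2}D^{1/2},
\]
where the last step uses $D\le e$.
\end{proof}

An \emph{$(s,k)$-system} is a subgraph consisting of $s$ disjoint stars, each having $k$ leaves. The next lemma is the key to the lower bound.

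\begin{lemma}\label{stars}
Let $G$ be a $C_4$-free bipartite graph with $e$ edges. If $G$ contains an $(s,k)$-system with leaf set $A\subseteq X$ and a $(t,\ell)$-system with leaf set $B\subseteq Y$, then
\[
W(A,B)\le (st+k+\ell)\,e+|A|\,|B|\left(\frac{st}{2|A|}+\frac{st}{2|B|}+\frac1s+\frac1{\sqrt t}\right).
\]
\end{lemma}

\begin{proof}
Let $U\subseteq Y$ and $V\subseteq X$ be the sets of centers of the first and second systems, respectively. For $u\in Y$, let $\alpha(u)$ count the neighbors of $u$ that are leaves of stars of the first system not centered at $u$. Two such neighbors in the same star would form a $4$-cycle with $u$ and the center of that star, so $\alpha(u)\le s$. Also $\sum_u\alpha(u)\le e$. Note that $d_A(u)=\alpha(u)+k$ for $u\in U$, and $d_A(u)=\alpha(u)$ otherwise. Define $\beta$ on $X$ in the same way from the second system, so that $\beta(v)\le t$ and $\sum_v\beta(v)\le e$. Expanding the product $d_A(u)d_B(v)$ gives
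\begin{equation}\label{expand}
W(A,B)=\sum_{uv\in E(G)}\alpha(u)\beta(v)+k\sum_{v\in X}d_U(v)\beta(v)+\ell\sum_{u\in Y}d_V(u)\alpha(u)+k\ell\, e(U,V).
\end{equation}

The first term is at most $ste$. For the second, note that $j\le 1+\binom j2$ for every nonnegative integer $j$. Since two vertices of $U$ have at most one common neighbor,
\[
\sum_{v\in X}d_U(v)\beta(v)\le\sum_{v\in X}\beta(v)+t\sum_{v\in X}\binom{d_U(v)}2\le e+t\binom s2 .
\]
With $ks=|A|$, the second term of \eqref{expand} is therefore at most $ke+\frac12st|A|$. By symmetry, the third is at most $\ell e+\frac12st|B|$. By \eqref{kst}, the fourth is at most $k\ell(t+s\sqrt t)$, which equals $|A||B|(1/s+1/\sqrt t)$.
\end{proof}

Up to lower-order terms, each edge thus accounts for at most $st+k+\ell$ pairs of leaves. When the leaf sets have linear size, this quantity is smallest when $s$ and $t$ have order $n^{1/3}$.

\begin{theorem}\label{lower}
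Both $\sat_g(C_4;K_{n,n})$ and $\sat'_g(C_4;K_{n,n})$ are at least $3^{-7/3}n^{4/3}-O(n^{7/6})$. In particular, both exceed $\frac1{13}n^{4/3}$ when $n$ is large.
\end{theorem}

\begin{proof}
Let
\begin{equation}\label{param}
s=\FL{(n/3)^{1/3}}\qquad\text{and}\qquad k=\FL{\frac{n-s}{3s}}.
\end{equation}
Max reserves $s$ vertices in each partite set as centers. In the first $2sk$ turns of Max, each center receives $k$ leaves. On each of these turns, Max joins a center that still needs a leaf to an isolated unreserved vertex in the other partite set. Such a move creates no cycle.

We check that a suitable vertex always exists. Before any such move, Max has used fewer than $sk$ unreserved vertices in the relevant partite set. Whoever started, Min has made at most $2sk$ moves, each touching one vertex of that set. Since $3sk\le n-s$, some unreserved vertex in it is still isolated. After these turns, Max plays arbitrarily.

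The final graph is saturated and contains $(s,k)$-systems with leaf sets $A\subseteq X$ and $B\subseteq Y$. Let $e$ be its number of edges. We have
\[
|A|=|B|=n/3-O(n^{1/3})\qquad\text{and}\qquad s^2+2k=3(n/3)^{2/3}+O(n^{1/3}).
\]
By \eqref{cover} and Lemma~\ref{stars},
\[
(s^2+2k)\,e\ge |A|\,|B|\left(1-O(n^{-1/6})\right).
\]
Hence $e\ge\frac13(n/3)^{4/3}-O(n^{7/6})$. Finally, $3^{7/3}<13$.
\end{proof}

Min can also make use of a star, keeping the game a constant factor below the extremal number.

\begin{theorem}\label{upper}
Both $\sat_g(C_4;K_{n,n})$ and $\sat'_g(C_4;K_{n,n})$ are at most $\frac12n^{3/2}+O(n)$.
\end{theorem}

\begin{proof}
Min fixes $y\in Y$ and joins isolated vertices of $X$ to $y$ as long as any remain. Each move by Max uses at most one isolated vertex of $X$, so $y$ acquires a set $S$ of $\FL{n/2}$ neighbors. In the final graph, every other vertex of $Y$ has at most one neighbor in $S$, so at most $2n$ edges meet $S$. By \eqref{kst}, at most $n+\CL{n/2}\sqrt n$ edges meet $X-S$.
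\end{proof}

\section{The $C_4$-saturation game on $K_n$ and $K_{m,n}$}\label{hosts}

Lemma~\ref{stars} applies to the game on $K_n$ by way of the bipartite double cover.

\begin{theorem}
Both $\sat_g(C_4;K_n)$ and $\sat'_g(C_4;K_n)$ are at least $\frac12 3^{-7/3}n^{4/3}-O(n^{7/6})$. In particular, both exceed $\frac1{26}n^{4/3}$ when $n$ is large.
\end{theorem}

\begin{proof}
With $s$ and $k$ as in \eqref{param}, Max reserves $s$ centers and builds one $(s,k)$-system, using isolated unreserved vertices as leaves. During these $sk$ turns Min touches at most $2sk$ vertices, so again $3sk\le n-s$ ensures that Max succeeds.

Let $G$ be the final graph, with $e$ edges. Let $X$ and $Y$ be copies of $V(G)$, and form $G'$ by joining $x\in X$ to $y\in Y$ whenever the corresponding vertices are adjacent in $G$. The graph $G'$ has $2e$ edges, and it is $C_4$-free because a $4$-cycle in $G'$ projects to a $4$-cycle in $G$. It contains two copies of the system, with leaf sets $A\subseteq X$ and $B\subseteq Y$.

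Since $G$ is saturated, any two distinct vertices of $G$ are joined by a $3$-walk. Hence $W(A,B)\ge sk(sk-1)$ in $G'$. The computation in Theorem~\ref{lower} now yields $2e\ge 3^{-7/3}n^{4/3}-O(n^{7/6})$.
\end{proof}

On an unbalanced host, Max uses different numbers of stars on the two sides.

\begin{theorem}
There is a positive constant $c$ such that both $\sat_g(C_4;K_{m,n})$ and $\sat'_g(C_4;K_{m,n})$ are at least $c(mn)^{2/3}$ whenever $m\ge n\ge1$.
\end{theorem}

\begin{proof}
Let $|X|=m$ and $|Y|=n$, and fix a sufficiently small constant $\epsilon>0$. The final graph has no isolated vertex and hence has at least $m$ edges. If $m\ge\epsilon n^2$, then $m\ge\epsilon^{1/3}(mn)^{2/3}$. Thus we may assume $m<\epsilon n^2$, which implies $n>1/\epsilon$. Let
\[
s=\FL{(m^2/n)^{1/3}},\qquad t=\FL{(n^2/m)^{1/3}},\qquad k=\FL{\frac m{4s}},\qquad \ell=\FL{\frac n{4t}}.
\]
We have $\FL{\epsilon^{-1/3}}\le t\le s\le n/4$. Each of $st$, $k$, and $\ell$ is at most $(mn)^{1/3}$. Also $m/8\le sk\le m/4$ and $n/8\le t\ell\le n/4$.

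Max reserves $t$ centers in $X$ and $s$ centers in $Y$, and first builds a $(t,\ell)$-system with leaf set $B\subseteq Y$. Before each of these moves, fewer than $3n/4$ vertices of $Y$ are reserved or non-isolated. Max then builds an $(s,k)$-system with leaf set $A\subseteq X$. Before each of these moves, at most $m/4$ vertices of $X$ are reserved, fewer than $m/4$ have been used by Max as leaves, and at most $m/2$ have been touched by Min. Hence both systems are completed.

Both $st/|A|$ and $st/|B|$ are at most $8(mn)^{1/3}/n$, which is at most $8\epsilon^{1/3}$. For small $\epsilon$, the sum of the four fractions in Lemma~\ref{stars} is therefore at most $1/2$. By \eqref{cover}, the final graph has at least $|A||B|/(6(mn)^{1/3})$ edges, and $|A||B|\ge mn/64$.
\end{proof}

\section{Short openings on $K_{n,n}$}\label{openings}

The two systems in Theorem~\ref{lower} have at most $2n/3$ edges in total, and every saturated graph containing them has $\Omega(n^{4/3})$ edges. We now show that no graph of linear size forces much more.

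Throughout this section, $C$ is a constant and $G_0$ is a $C_4$-free spanning subgraph of $K_{n,n}$ with $M$ edges, where $M\le Cn$. Implied constants may depend on $C$, and $n$ is large. An \emph{extension} of $G_0$ is a $C_4$-free graph $G$ with $G_0\subseteq G\subseteq K_{n,n}$. The notation $d(v)$, $d_A(v)$, $N(v)$, and $W(A,B)$ refers to $G_0$.

Let $w(v)=\sum_{u\in N(v)}d(u)$. Call $v$ \emph{tame} if $d(v)\le n^{1/6}$ and $w(v)\le n^{2/3}$. For each non-isolated vertex, choose a neighbor of largest degree as its \emph{parent}. Let $r(u)$ be the number of neighbors of $u$ whose parent is not $u$. The parents of these neighbors are distinct, since $G_0$ is $C_4$-free. They lie in one partite set and have degree at least $d(u)$, so $r(u)d(u)\le M$. Since also $r(u)\le d(u)$, we obtain
\begin{equation}\label{parent}
r(u)\le\sqrt M .
\end{equation}

Our first two lemmas dispose of the parts of the host in which $G_0$ excludes many edges.

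\begin{lemma}\label{wild}
In every extension of $G_0$, only $O(n^{4/3})$ edges have an endpoint that is not tame.
\end{lemma}

\begin{proof}
Let $L$ be the set of vertices with degree greater than $n^{2/3}/2$; note that $|L|=O(n^{1/3})$. Fix $z\in L$. In an extension, each vertex other than $z$ has at most one neighbor in $N(z)$, so at most $2n$ edges meet $N(z)$. Hence $O(n^{4/3})$ edges meet vertices whose parents lie in $L$.

Let $v$ be any other vertex that is not tame. Either $d(v)>n^{1/6}$, or the neighbors of $v$ other than its parent contribute more than $n^{2/3}/2$ to $w(v)$. There are $O(n^{5/6})$ vertices of the first kind. By \eqref{parent}, the contributions of non-parents, summed over all vertices, total
\[
\sum_u r(u)d(u)\le 2M^{3/2}.
\]
Thus there are also $O(n^{5/6})$ vertices of the second kind. By \eqref{kst}, any $O(n^{5/6})$ vertices meet $O(n^{4/3})$ edges of an extension.
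\end{proof}

\begin{lemma}\label{blocked}
Let $B$ be a set of tame vertices in $Y$. Let $A'$ be the set of tame vertices in $X$ that are within distance $3$ in $G_0$ of more than $|B|/10$ vertices of $B$. In every extension of $G_0$, only $O(n^{4/3})$ edges join $A'$ to $B$.
\end{lemma}

\begin{proof}
Let $a=|A'|$ and $b=|B|$, so that $W(A',B)\ge ab/10$. Write $d_{A'}(u)=\alpha_1(u)+\alpha_2(u)$, where $\alpha_2(u)$ counts the vertices of $A'$ with parent $u$. Write $d_B(v)=\beta_1(v)+\beta_2(v)$ in the same way. A neighbor of a tame vertex has degree at most $n^{2/3}$, so all these functions are bounded by $n^{2/3}$. Using \eqref{parent}, we have
\[
\nm{\alpha_1}_1,\ \nm{\beta_1}_1\le M,\qquad \nm{\alpha_1}_2,\ \nm{\beta_1}_2\le M^{3/4}.
\]
Since each vertex has at most one parent, we also have
\[
\nm{\alpha_2}_1\le a,\qquad \nm{\beta_2}_1\le b,\qquad \nm{\alpha_2}_2\le n^{1/3}\sqrt a.
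\]
Apply Lemma~\ref{weighted} with $(f,g)$ equal to $(\alpha_1,d_B)$, $(\beta_1,\alpha_2)$, and $(\alpha_2,\beta_2)$ in turn. Adding the results gives
\begin{align*}
\frac{ab}{10}\le W(A',B)&\le \bigl(Mn^{2/3}+M^{7/4}\bigr)+\bigl(Mn^{2/3}+M^{3/4}a\bigr)+\bigl(an^{2/3}+n^{1/3}b\sqrt a\bigr)\\
&=O(n^{7/4})+n^{1/3}b\sqrt a .
\end{align*}

If $a\le400n^{2/3}$, then by \eqref{kst} an extension has $O(n^{7/6})$ edges meeting $A'$. Otherwise $n^{1/3}b\sqrt a\le ab/20$, and hence $ab=O(n^{7/4})$. Applying \eqref{kst} with $P$ the larger of $A'$ and $B$, an extension then has at most $n+(ab)^{3/4}=O(n^{21/16})$ edges joining these sets. Since $21/16<4/3$, the claim follows.
\end{proof}

In the rest of the host we add random stars until every large set contains two vertices with a common neighbor. This is the usual way to bound degrees in the $C_4$-free process (see~\cite{OT,Pi,Wa}). The lemmas above allow us to use it from an arbitrary starting graph.

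\begin{theorem}\label{complete}
For every constant $C$, every $C_4$-free subgraph of $K_{n,n}$ with at most $Cn$ edges is contained in a graph that is $C_4$-saturated relative to $K_{n,n}$ and has $O(n^{4/3}\log n)$ edges.
\end{theorem}

\begin{proof}
Let $G_0$ be the given graph, and let $B=\{y_1,\dots,y_b\}$ be the set of all tame vertices in $Y$. If $b\le n^{5/6}$, then by \eqref{kst} and Lemma~\ref{wild} every extension has $O(n^{4/3})$ edges. Hence we may assume $b>n^{5/6}$. Define $A'$ as in Lemma~\ref{blocked}, and let $A$ be the set of tame vertices in $X-A'$. By the two lemmas, it suffices to find a saturated extension with $O(n^{4/3}\log n)$ edges joining $A$ to $B$. Let
\[
p=\frac1{10}n^{-2/3}\qquad\text{and}\qquad k=\CL{\frac{4000\,n^{4/3}\ln n}{b}}.
\]
Since $n^{5/6}<b\le n$, we have $k\ge10$ and $pk=o(1)$.

\smallskip
\emph{The construction.}
Choose independent random subsets $R_1,\dots,R_b$ of $A$, each containing each vertex independently with probability $p$. Given $G_{i-1}$, let $O_i$ be the set of vertices in $A$ at distance greater than $3$ from $y_i$ in $G_{i-1}$. Form $G_i$ by joining $y_i$ to each vertex of $R_i\cap O_i$ that has no common neighbor in $G_{i-1}$ with another vertex of $R_i$. A $4$-cycle using one of these edges is excluded by the definition of $O_i$, and a $4$-cycle using two is excluded by the condition on common neighbors. Thus $G_i$ is an extension. Call the edges of $G_0$ \emph{old} and the others \emph{new}; every new edge joins $A$ to $B$.

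Let $\cE_i$ be the event that each of $R_1,\dots,R_i$ has size at most $2pn$ and that each vertex lies in at most $2pb$ of these sets. Since $pb\ge n^{1/6}/10$, the Chernoff bound shows that $\cE_b$ has probability $1-o(1)$.

\smallskip
\emph{Claim 1: If $\cE_i$ holds, then each $x\in A$ has a common neighbor in $G_i$ with at most $2n^{2/3}$ other vertices.}
At most $w(x)\le n^{2/3}$ paths of length $2$ from $x$ consist of old edges. Every other such path has its middle vertex in $B$. Vertices of $A\cup B$ have degree at most $n^{1/6}+2pn\le n^{1/3}$ in $G_i$, so there are at most $n^{2/3}$ other paths.

\smallskip
\emph{Claim 2: If $\cE_b$ holds, then each $x\in A$ lies in $O_i$ for at least $b/2$ values of $i$.}
If $x\notin O_i$, then $G_{i-1}$ has a path of length $1$ or $3$ from $x$ to $y_i$. Its last edge is old, since $G_{i-1}$ has no new edge at $y_i$. Because $x\notin A'$, paths consisting of old edges account for at most $b/10$ values of $i$.

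Any other such path has the form $x,u,v,y_i$ with $xu$ or $uv$ new, so $u\in B$. If $uv$ is old, then $xu$ is new. There are then at most $2pb$ choices for $u$ and at most $w(u)\le n^{2/3}$ ways to continue, giving at most $b/5$ paths. If $uv$ is new, then $v\in A$, and the number of paths is at most
\[
(n^{1/6}+2pb)\cdot 2pn\cdot n^{1/6}=O(n^{2/3}+bn^{-1/6})=o(b).
\]
In total, $x\notin O_i$ for at most $(0.3+o(1))b$ values of $i$.

\smallskip
\emph{Large sets acquire common neighbors.}
Call a set \emph{scattered} in a graph if no two of its vertices have a common neighbor. Fix $I\subseteq A$ with $|I|=k$, and let
\[
k_i=|I\cap O_i|\qquad\text{and}\qquad q_i=\frac{p^2}2\binom{k_i}2 .
\]
These quantities are determined by $R_1,\dots,R_{i-1}$. Condition on these sets, and suppose that $\cE_{i-1}$ holds and $I$ is scattered in $G_{i-1}$.

For distinct $x,x'\in I\cap O_i$, consider the event that $R_i\cap I=\{x,x'\}$ and no vertex of $R_i-\{x,x'\}$ has a common neighbor in $G_{i-1}$ with $x$ or $x'$. When it occurs, both $x$ and $x'$ are joined to $y_i$. By Claim~1, its probability is at least
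\[
p^2\bigl(1-p(k+4n^{2/3})\bigr)\ge p^2/2.
\]
These events are disjoint for distinct pairs, so $I$ remains scattered in $G_i$ with conditional probability at most $1-q_i$.

Let $Z_0=1$. For $i\ge1$, let $Z_i=\exp(q_1+\dots+q_i)$ if $\cE_i$ holds and $I$ is scattered in $G_i$, and let $Z_i=0$ otherwise. Since $(1-q_i)\exp(q_i)\le1$, this sequence is a supermartingale, and hence $\mathbb{E}Z_b\le1$. When $\cE_b$ holds, Claim~2 gives $\sum_ik_i\ge bk/2$. By convexity and $k\ge10$,
\[
\sum_{i=1}^b q_i\ge\frac{p^2b}2\binom{k/2}2\ge\frac{p^2bk^2}{20}\ge2k\ln n .
\]
Therefore, the probability that $\cE_b$ holds and $I$ is scattered in $G_b$ is at most $n^{-2k}$. There are at most $n^k$ choices for $I$. Hence in some outcome $\cE_b$ holds and no $k$-element subset of $A$ is scattered in $G_b$.

\smallskip
\emph{The saturated graph.}
Fix such an outcome, and let $G$ be any saturated extension containing $G_b$. Suppose that some $y\in B$ has $k$ neighbors in $A$ that are not its neighbors in $G_b$. Two of them have a common neighbor in $G_b$, necessarily different from $y$, and this yields a $4$-cycle in $G$. Hence there is no such $y$, and the number of edges of $G$ joining $A$ to $B$ is at most
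\[
M+2pnb+kb=O(n^{4/3}\log n). \qedhere
\]
\end{proof}

Theorems~\ref{lower} and~\ref{complete} show that the best guarantee available from an opening of linear length is $n^{4/3+o(1)}$. For the game itself, the exponent is only known to lie between $4/3$ and $3/2$. We ask whether $\sat_g(C_4;K_{n,n})=n^{4/3+o(1)}$. We have not been able to decide even whether Min can force $o(n^{3/2})$, or whether Max can gain the factor $(\log n)^{1/3}$ that appears in random play.

\begin{thebibliography}{99}

\bibitem{BalB}
D. Bal and P. Bennett, The bipartite $K_{2,2}$-free process and bipartite Ramsey number $b(2,t)$, \emph{Electron. J. Combin.} 27(4) (2020), P4.23.

\bibitem{BB}
P. Bennett and T. Bohman, A note on the random greedy independent set algorithm, \emph{Random Structures Algorithms} 49 (2016), 479--502.

\bibitem{BHW}
C. Bir\'o, P. Horn, and D. J. Wildstrom, An upper bound on the extremal version of Hajnal's triangle-free game, \emph{Discrete Appl. Math.} 198 (2016), 20--28.

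\bibitem{BK}
T. Bohman and P. Keevash, The early evolution of the $H$-free process, \emph{Invent. Math.} 181 (2010), 291--336.

\bibitem{BR}
B. Bollob\'as and O. Riordan, Constrained graph processes, \emph{Electron. J. Combin.} 7 (2000), R18.

\bibitem{CKRW}
J. M. Carraher, W. B. Kinnersley, B. Reiniger, and D. B. West, The game saturation number of a graph, \emph{J. Graph Theory} 85 (2017), 481--495; arXiv:1405.2834.

\bibitem{EMM}
S. English, T. Masa\v{r}\'{\i}k, G. McCourt, E. Meger, M. S. Ross, and S. Spiro, Linear bounds for cycle-free saturation games, \emph{Electron. J. Combin.} 29(3) (2022), P3.5.

\bibitem{FRS}
Z. F\"uredi, D. Reimer, and \'A. Seress, Hajnal's triangle-free game and extremal graph problems, \emph{Congr. Numer.} 82 (1991), 123--128.

\bibitem{HKNS}
D. Hefetz, M. Krivelevich, A. Naor, and M. Stojakovi\'c, On saturation games, \emph{European J. Combin.} 51 (2016), 315--335.

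\bibitem{KST}
T. K\H{o}v\'ari, V. T. S\'os, and P. Tur\'an, On a problem of K. Zarankiewicz, \emph{Colloq. Math.} 3 (1954), 50--57.

\bibitem{OT}
D. Osthus and A. Taraz, Random maximal $H$-free graphs, \emph{Random Structures Algorithms} 18 (2001), 61--82.

\bibitem{Pi}
M. E. Picollelli, The final size of the $C_4$-free process, \emph{Combin. Probab. Comput.} 20 (2011), 939--955.

\bibitem{PV}
P. Pra{\l}at and J. Verstra\"ete, An improved lower bound for Hajnal's triangle-free game, arXiv:2612.15973 (2026).

\bibitem{Sp}
S. Spiro, Saturation games for odd cycles, \emph{Electron. J. Combin.} 26(4) (2019), P4.11.

\bibitem{Wa}
L. Warnke, The $C_\ell$-free process, \emph{Random Structures Algorithms} 44 (2014), 490--526.

\end{thebibliography}

\end{document}
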